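# Characteristic numbers of hypersurfaces: one formula for all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $d$ and $s$. We prove that the numbers of smooth degree $d$ hypersurfaces in $\mathbb P^n$ tangent to general linear spaces of dimensions at most $s$ are given, for all $n$ at once, by one finite sum of iterated residues. The dimension $n$ and the numbers of conditions enter only through the exponents. This proves a precise form of an expectation of Kretschmer, and shows that the numbers can be computed in time polynomial in $n$. We deduce it from a general theorem, which gives such a formula for the multidegrees of every irreducible variety of tensors. We also show that, for linear spaces of dimension up to about $n/(2d\log n)$, the characteristic number equals the Bézout number up to an explicit exponentially small relative error. For cubics tangent to hyperplanes the ratio tends to zero instead.

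## Introduction

Nine general lines in $\mathbb P^3$ are tangent to $92$ smooth quadrics. A single blow-up, along the locus of double hyperplanes, gives this classical number and its analogues in every dimension. If $a+b=\binom{n+2}{2}-1$, the number of smooth quadrics in $\mathbb P^n$ through $a$ general points and tangent to $b$ general lines is
$$
2^b-\operatorname{CT}\left[\frac{(2w_2)^a\,(w_1+4w_2)^b\,(w_1+w_2)^{n+1}}{(w_1+2w_2)^{\binom{n+2}{2}}\;w_2^{\,n}}\right].\tag{1}
$$
Here $\operatorname{CT}$ is the iterated constant term: expand in powers of $1/w_1$, keep the coefficient of $w_1^0$, and repeat with the next variable. Formula (1) answers the first case of the following question.

> *How many smooth hypersurfaces of degree $d$ in $\mathbb P^n$ touch a maximal collection of general linear spaces, and how does the answer depend on $n$?*

The answers are the *characteristic numbers*. For $d=2$ they are governed by complete quadrics, and their dependence on $n$ is studied in [MMMSV24]. For plane cubics and quartics, the nineteenth-century predictions of Maillard and Zeuthen are now theorems; see [Alu90, Vak99]. Belotti, Danelon, Fevola and Kretschmer [BDFK22] showed that five blow-ups separate the line conditions for cubics of any dimension, and computed the point and line numbers of cubic surfaces.

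The closest work to ours is by Kretschmer [Kre26]. Using weighted blow-ups, he treats point and line conditions for cubics and quartics in any dimension, and announces the numbers for plane quintics. He has generating functions for cubics, but no comparable formula for quartics. He expects that, for large $n$, the complexity of the problem is essentially controlled by $d$ alone, and he leaves open both the formulation and the proof of this expectation.

Our aim is to show that a formula like (1) exists in every degree, and for linear spaces of any bounded dimension. Fix $d$ and $s$, and impose $a_j$ tangency conditions with $j$-planes, for $0\le j\le s$. Theorem 4.1 says that the characteristic number is a finite sum
$$
\sum_\tau c_\tau\operatorname{CT}\Big[\lambda_{\tau0}^{a_0}\cdots\lambda_{\tau s}^{a_s}\prod_j\ell_{\tau j}^{\,p_{\tau j}(n)}\Big].\tag{2}
$$
The rational numbers $c_\tau$, the linear forms $\lambda_{\tau j},\ell_{\tau j}$ and the polynomials $p_{\tau j}$ depend only on $d$ and $s$. This is an existence theorem: we neither list the terms nor bound their number.

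The proof uses only that the problem is functorial in the underlying vector space. Theorem 3.1 accordingly gives a formula of the same kind for every irreducible projective variety of tensors. Examples come from bounding the border rank, slice rank or strength. Degree formulas uniform in the dimension were known for particular families, such as determinantal and subspace varieties [HT84, BrS24]. These are birational to bundles over Grassmannians, and their dimension grows linearly; see [CDD25] for resolutions in that regime. Our theorem has no restriction on the growth.

Our second result is explicit. Put $N=\binom{n+d}{d}-1$. For linear spaces of dimensions $s_1,\dots,s_N$, let $\mathcal N$ be the characteristic number and let $\mathcal B=\prod_i(s_i+1)(d-1)^{s_i}$ be the Bézout number. Theorem 4.5 shows that
$$
1-3\exp\Big(-\tfrac14\tbinom{n+d-1}{d-1}\Big)\ \le\ \mathcal N/\mathcal B\ \le\ 1
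$$
when the $s_i$ are at most about $n/(2d\log n)$. For points and lines it is enough that $n\ge 9d$. For bounded positive $s_i$ we also find the exact exponential rate of the error. Some restriction on the $s_i$ is necessary, by Proposition 4.6.

We rely on Draisma's noetherianity theorem [Dra19] and on the shift theorem of Bik, Draisma, Eggermont and Snowden [BDES23]. The idea of differentiating along a summand of top degree also comes from [Dra19]. We use it to build a master space in the spirit of Thaddeus [Tha96]. Localization then produces iterated residues, as in [JK95, BeS12].

Section 1 expresses characteristic numbers as multidegrees. Section 2 shows that degeneration, flattening and the splitting principle can be carried out uniformly in the dimension. Section 3 proves the residue formula. Section 4 applies it to hypersurfaces and proves the estimates, which are independent of Sections 2 and 3.

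## 1. Tangency conditions and complete hypersurfaces

We work over $\mathbb C$, and $\mathbb P(\cdot)$ denotes the space of lines. Let $d,n\ge2$ and $\dim W=n+1$. Hypersurfaces of degree $d$ in $\mathbb P^n=\mathbb P(W^*)$ form the space $\mathbb P^N=\mathbb P(\operatorname{Sym}^dW)$. A $j$-plane $\Lambda$ is given by a surjection $\pi\colon W\to\mathbb C^{j+1}$, and the restriction of a form $f$ to $\Lambda$ is its image $\pi f$.

Let $\Delta_j$ be the discriminant of a form of degree $d$ in $j+1$ variables. It is irreducible of degree
$$\delta_j=(j+1)(d-1)^j,$$
and up to a constant it is the resultant of the partial derivatives [GKZ94, Chapter 13]. Tangency to $\Lambda$ is the condition $\Delta_j(\pi f)=0$. For $j=0$ this means passing through a point.

Let $Q_j(W)$ be the space of forms of degree $d\delta_j$ on $\operatorname{Hom}(W,\mathbb C^{j+1})$. Sending $f$ to the function $\pi\mapsto\Delta_j(\pi f)$ defines a rational map $h_j\colon\mathbb P^N\dashrightarrow\mathbb P(Q_j(W))$. The map $h_0$ is an isomorphism, and $h_1$ is the Hurwitz map of [BDFK22].

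**Definition 1.1.** For $s<n$, let $X_{d,s}(W)\subseteq\prod_{j=0}^s\mathbb P(Q_j(W))$ be the closure of the image of $(h_0,\dots,h_s)$. Its hyperplane classes are $L_0,\dots,L_s$.

This variety may be singular, which does not affect the count.

**Lemma 1.2.** *Let $s_1,\dots,s_N\le s$. The number of smooth hypersurfaces tangent to general linear spaces of these dimensions is*
$$\mathcal N(s_1,\dots,s_N)=\int_{X_{d,s}(W)}L_{s_1}\cdots L_{s_N}.$$
*These hypersurfaces lie in any dense open subset of $\mathbb P^N$ chosen in advance.*

*Proof.* The sections $\Delta_j(\pi f)$ of $L_j$ form an irreducible family with no common zero on $X_{d,s}(W)$. So a general one contains no member of a given finite list of subvarieties. Hence $N$ general conditions meet in a finite scheme, inside any given dense open set.

Shrink that set so that it consists of smooth $f$ for which the divisors $\{\Lambda:\Delta_j(f|_\Lambda)=0\}$ in the Grassmannians are reduced. This is possible because $\Delta_j$ is irreducible. The scheme of tuples $(f,\Lambda_1,\dots,\Lambda_N)$ satisfying the conditions is flat over this set with reduced fibres, so it is reduced. By generic smoothness, its general fibre over the product of the Grassmannians is reduced. ∎

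## 2. Uniform constructions on varieties of tensors

In Sections 2 and 3, $W$ is a variable vector space of dimension $m$.

### 2.0. Tensor varieties

A *polynomial functor* is a finite direct sum of Schur functors, constants allowed. For a linear map $\phi$ and $x\in P(W)$ we write $\phi x$ for $P(\phi)x$.

An *affine tensor variety* $X\subseteq P$ is a family of reduced closed subvarieties $X(W)\subseteq P(W)$ preserved by all linear maps. These are also called Vec-varieties or GL-varieties. Morphisms are natural transformations. Since polynomial functors are semisimple, every morphism from $X$ to a polynomial functor $Q$ extends to $P$, in the form
$$x\mapsto\lambda\big(1+x+x^2/2!+\dots+x^k/k!\big)\tag{3}$$
with $\lambda\colon\bigoplus_{j\le k}\operatorname{Sym}^jP\to Q$ linear and natural. The *shift* of $X$ by $U$ is $V\mapsto X(U\oplus V)$.

**Theorem 2.1** ([Dra19], [BDES23]).

1. *Descending chains of tensor subvarieties stabilize. In particular $X$ has finitely many irreducible components, whose values at a large $W$ are the components of $X(W)$.*
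2. *If $X$ is irreducible, there are a space $U$, a nonzero function $h$ on $X(U)$, a polynomial functor $P'$ with $P'(0)=0$, and an isomorphism*
$$X(U\oplus V)[1/h]\cong X(U)[1/h]\times P'(V)$$
*over $X(U)[1/h]$, natural in $V$.*

Part 2 remains true if we enlarge $U$ or replace $h$ by a nonzero multiple. It shows that $\dim X(\mathbb C^m)$ is eventually a polynomial in $m$.

An eventually positive integer-valued polynomial has leading term $c\,m^e/e!$ with $c$ a positive integer. We call $(e,c)$ its *growth*, and give the zero polynomial growth $(0,0)$. Growths are well-ordered lexicographically.

A *projective tensor variety* in $\prod_{i=1}^r\mathbb P(Q_i)$ is one defined by an affine tensor variety in $\bigoplus Q_i$ that is stable under $(\mathbb C^*)^r$. In the same way we define tensor subvarieties of the total space of a bundle $\bigoplus_jQ'_j\otimes\mathcal O(b_j)$, with $b_j\in\mathbb Z^r$. Shifts, products, preimages, closures of images and irreducible components are again tensor varieties. Maps between projective tensor varieties will be *projections*, forgetting some factors. A *standard class* is an integer combination of the hyperplane classes.

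From now on, assertions about tensor varieties are meant for all sufficiently large $m$. Each argument involves finitely many of them, so a common bound exists.

### 2.1. Degenerations

**Lemma 2.2.** *Let $X$ be an irreducible tensor variety and $t\colon X\to\mathbb A^1$ a nonzero morphism to the constant line. The multiplicity of each component $Y$ of $\{t=0\}$ in $\operatorname{div}(t)$ is independent of $m$ for large $m$.*

*Proof.* Passing to cones, we may assume $X$ affine. Shift so that Theorem 2.1(2) applies to both $X$ and $Y$. Then invert a function on $X(0)$ that is nonzero on $Y$ and vanishes on the other components. We may thus assume that
$$\{t=0\}=Y=Y(0)\times P,$$
and that the general fibre of $X\to X(0)$ is a polynomial functor $P_1$, with $P(0)=P_1(0)=0$. As $Y$ is a divisor, $\dim P_1(V)=\dim P(V)$ for all $V$.

Extend the projection $Y\to P$ to $X$. This gives $\psi\colon X\to X(0)\times P$, equivariant for scaling $V$. Scaling grades $\mathbb C[X(V)]$ nonnegatively, with $\mathbb C[X(0)]$ in degree zero. The preimage of $Y(0)\times\{0\}$ is, as a set, $Y(0)$. By the graded Nakayama lemma, $\psi(V)$ is finite over a neighbourhood of the generic point of $Y(0)$ in $X(0)$. By dimension it is dominant.

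Over a very general point of $X(0)$ we therefore obtain a dominant morphism $P_1\to P$. Its linear part is surjective. Otherwise some irreducible quotient $R$ of $P$ would receive a dominant map depending only on summands of $P_1$ of degree less than $\deg R$, and their dimension is too small for large $V$. So the linear part is bijective. The morphism is triangular with respect to degree, hence an isomorphism.

Thus $\psi(V)$ is birational. It is finite over the neighbourhood above and restricts to an isomorphism on $Y(V)$. Pushing forward $\operatorname{div}(t)$ shows that its multiplicity along $Y(V)$ equals its multiplicity along $Y(0)$. ∎

### 2.2. Flattening

The next lemma plays the role of Gotzmann's persistence theorem.

**Lemma 2.3.** *Let $Q$ be a polynomial functor and $r\colon\mathbb N\to\mathbb N\cup\{\infty\}$ any function. There is $u_0$ with the following property. If a subspace $H\subseteq Q(W)$ satisfies $\dim\pi H\le r(u)$ for all $u\le u_0$ and all $\pi\colon W\to\mathbb C^u$, then $\dim H\le r(\dim W)$.*

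*Proof.* View $h\in Q(W)\otimes W$ as a map $W^*\to Q(W)$. The conditions
$$\operatorname{rk}(Q(\pi)\circ h)\le r(u)\qquad(u\le k,\ \ \pi\colon W\to\mathbb C^u)$$
define a tensor variety $T_k$. By Theorem 2.1(1), the chain $T_k$ is constant from some $u_0$ on.

Given $H$, choose $W'$ and $h\in Q(W)\otimes W'$ with image $H$. Then $h$ lies in $T_{u_0}(W\oplus W')$, hence in every $T_k$. Take for $\pi$ the projection to $W$. ∎

In the rest of this section, $S$ is an irreducible projective tensor variety.

**Proposition 2.4.** *Let $G\subseteq S\times Q$ be an irreducible tensor subvariety that dominates $S$ and whose general fibre is a linear subspace. There is a birational projection $S'\to S$ such that the strict transform of $G$ is a vector subbundle of $S'\times Q$.*

*Proof.* Choose $u_1$ so that the hypotheses hold on $\mathbb C^u$ for $u\ge u_1$. Let $r(u)$ be the dimension of the general fibre for these $u$, and put $r(u)=\infty$ otherwise. Take $u_0\ge u_1$ as in Lemma 2.3.

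For $u_1\le u\le u_0$, consider the rational map
$$S(\mathbb C^u)\dashrightarrow\operatorname{Gr}(r(u),Q(\mathbb C^u)),\qquad x\mapsto G_x.$$
Write it in Plücker coordinates as a tuple $\psi_u$ of polynomials of one multidegree. To $x\in S(W)$ attach the polynomial map $\Psi_u\colon\pi\mapsto\psi_u(\pi x)$ on $\operatorname{Hom}(W,\mathbb C^u)$. Such maps, of bounded degree, form a polynomial functor of $W$. So the closure $S'$ of the graph of $x\mapsto([\Psi_u])_u$ is a projective tensor variety, birational to $S$.

Let $m\ge u_0$ and $y=(x,([\Psi_u])_u)\in S'(W)$. Call a surjection $\pi\colon W\to\mathbb C^u$ *good* if $\Psi_u(\pi)\ne0$. For good $\pi$, the point $[\Psi_u(\pi)]$ defines near $y$ a subbundle $G^\pi\subseteq Q(\mathbb C^u)$ of rank $r(u)$. Over a general $x'$ its fibre is $G_{\pi x'}\supseteq\pi G_{x'}$. Put
$$H=\bigcap_{\pi\text{ good}}Q(\pi)^{-1}(G^\pi_y).$$
Good maps are dense, so $\dim\pi H\le r(u)$ for all $\pi$ and all $u\le u_0$. By Lemma 2.3, $\dim H\le r(m)$.

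Finitely many $\pi$ suffice to cut out $H$. They give, near $y$, a bundle map
$$Q(W)\to\bigoplus_\pi Q(\mathbb C^u)/G^\pi.$$
Its kernel has dimension at most $r(m)$ at $y$, and contains $G_{x'}$ at a general point. So the map has constant rank near $y$, and its kernel is the required subbundle. ∎

A *tensor bundle* on $S$ is a twist $G\otimes\mathcal O(b)$, where $G\subseteq S\times Q$ is both a tensor subvariety and a vector subbundle. The inclusions $\mathcal O_{\mathbb P(Q_i)}(-1)\subseteq Q_i$ let us raise the twist, so direct sums of tensor bundles are tensor bundles. The projectivization of a tensor bundle is a projective tensor variety, and $c_1(\mathcal O(1))$ is a standard class on it. By Proposition 2.4, the generic image of a natural map of tensor bundles becomes a tensor subbundle after a birational modification.

**Lemma 2.5.** *The quotient of a tensor bundle by a tensor subbundle is a tensor bundle.*

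*Proof.* It suffices to treat $G\subseteq S\times Q$. For large $U$, the subbundle $G(U)$ is cut out by multihomogeneous polynomials $g(x,v)$ that are linear in $v$. Each gives a natural bundle map $(x,v)\mapsto(\pi\mapsto g(\pi x,\pi v))$ that vanishes on $G$. By Theorem 2.1(1), finitely many of these maps have common kernel $G$. Their sum has constant rank, and its image is the quotient. ∎

### 2.3. Chern classes

The rank of a tensor bundle grows with $m$, so its flag bundle cannot be used for a uniform splitting principle. We use MacPherson's graph construction [Ful98, §18.1] instead. Call a K-theory class *split* if it is a fixed finite sum $\sum_jp_j(m)[\mathcal O(b_j)]$ with integer-valued polynomials $p_j$.

**Proposition 2.6.** *Let $E$ be a tensor bundle on $S$. There are finitely many projections $\eta_i\colon S_i\to S$, with $S_i$ irreducible and $\dim S_i-\dim S$ constant, such that*
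$$\Psi(E)\cap[S]=\sum_ic_i\,\eta_{i*}\big(\gamma_i\,\Psi(\Theta_i)\cap[S_i]\big)$$
*for every polynomial $\Psi$ in Chern classes. Here $c_i\in\mathbb Z$, the class $\gamma_i$ is a fixed product of $\dim S_i-\dim S$ standard classes, and $\Theta_i$ is split. The class $\Theta_i$ has the same rank as $E$, and its coefficients have degree at most $\deg\operatorname{rk}E$.*

*Proof.* We treat more generally classes $\Xi=\Theta+\sum\pm[E_a]$, with $\Theta$ split and the $E_a$ tensor bundles. We show how to replace one nonzero $E_a$, on finitely many new bases, by a split class and two bundles whose ranks have smaller growth. This process ends, because growths are well-ordered.

Write $E_a=G\otimes\mathcal O(b)$ with $G\subseteq S\times Q$, and let $(e,c)$ be the growth of its rank. For $x\in S(W)$, the polynomial functor $V\mapsto G(W\oplus V)_x$ has degree $e$. Choose an irreducible summand $R$ of degree $e$, and put
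$$G^R(W)_x=\{\text{linear maps }\theta_V\colon R(V)\to G(W\oplus V)_x\text{, natural in }V\}.$$
These spaces are the multiplicity spaces for the fibrewise action of $\mathrm{GL}(V)$ on $G(W\oplus V)|_{S(W)}$, for large $V$. So they form a tensor bundle. Its rank is nondecreasing in $m$ and at most $c$, hence eventually a constant $k\ge1$. Replace $S$ by $\mathbb P(G^R)$, and insert the factor $c_1(\mathcal O(1))^{k-1}$.

Put $A=R(W)\otimes\mathcal O_{\mathbb P(G^R)}(-1)\otimes\mathcal O(b)$, whose class is split. Following $\theta_W$ by the sum map $W\oplus W\to W$ gives a natural map $\beta\colon A\to E_a$. Consider a point $(x,[\theta])$ defined over $U\subseteq W=U\oplus V$. There, the restriction of $\beta$ to $R(V)$ is $\theta_V$, which is injective since $R$ is irreducible. Hence on any irreducible tensor variety over $S$, the generic rank of $\beta$ is at least $\dim R(\mathbb C^{m-u})$ for some constant $u$.

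On $S\times\mathbb P^1$ consider the map
$$A\otimes\mathcal O_{\mathbb P^1}(-1)\to A\oplus E_a,\qquad v\mapsto(t_0v,\ t_1\beta v).$$
By Proposition 2.4 its generic image extends to a tensor subbundle $\xi$ on a modification $\Gamma$. The fibre $t_1=0$ of $\Gamma$ pushes forward to $[S]$, and on it $\xi=A$. By Lemma 2.2, the fibre $t_0=0$ is a cycle $\sum c_i[S_i]$ with constant $c_i$. Therefore
$$\Psi(\Xi)\cap[S]=\sum_ic_i\,\eta_{i*}\big(\Psi(\Xi\pm([A]-[\xi]))\cap[S_i]\big),$$
where we take the sign that $E_a$ has in $\Xi$.

On $S_i$, the bundle $\xi$ contains $0\oplus\beta(A)$. Modify $S_i$ so that the generic image of $\beta$ is a tensor subbundle $I$. It lies in both $E_a$ and $\xi$, and
$$[E_a]+[A]-[\xi]=[A]+[E_a/I]-[\xi/I].$$
By the bound on the rank of $\beta$, the ranks of both quotients have growth less than $(e,c)$. ∎

## 3. Intersection numbers and iterated residues

### 3.0. The statement

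**Theorem 3.1.** *Let $X\subseteq\prod_{i=1}^r\mathbb P(Q_i)$ be an irreducible projective tensor variety with hyperplane classes $L_1,\dots,L_r$. Let $D(m)$ be its dimension polynomial, of degree $e$. There are finitely many*

- *rational numbers $c_\tau$,*
- *rational linear forms $\lambda_{\tau i}$ and $\ell_{\tau j}\neq0$ in finitely many variables $w_1,w_2,\dots$,*
- *integer-valued polynomials $p_{\tau j}$ of degree at most $e$, with $\sum_jp_{\tau j}=-D$ for each $\tau$,*

*and an integer $m_0$, such that for all $m\ge m_0$ and all polynomials $g$,*
$$\int_{X(\mathbb C^m)}g(L_1,\dots,L_r)=\sum_\tau c_\tau\operatorname{CT}\Big[g(\lambda_{\tau1},\dots,\lambda_{\tau r})\prod_j\ell_{\tau j}^{\,p_{\tau j}(m)}\Big].$$

We argue by induction on the growth of $D$. If $e=0$, the inclusions $X(\mathbb C^m)\subseteq X(\mathbb C^{m+1})$ are eventually equalities. Integration is then a fixed linear functional on forms of degree $D$. It is a rational combination of evaluations $g\mapsto g(a)=\operatorname{CT}[g(aw_1)w_1^{-D}]$ at points $a\in\mathbb Q^r$.

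Assume from now on that $e\ge1$. We may shift $X$ freely, since this only translates $m$.

### 3.1. The variety of Taylor expansions

After a shift, each $Q_i$ has a natural linear form that is not identically zero on $X$. Setting these forms equal to $1$ gives an open part of $X$ which is an affine tensor variety. Apply Theorem 2.1(2) to it. After a further shift we obtain an open embedding
$$([F_1],\dots,[F_r])\colon\ Y=B\times P\longrightarrow X.$$
Here $B\subseteq\mathbb C^b$ is a fixed affine variety, $P$ has degree $e$, and the $F_i\colon Y\to Q_i$ are morphisms. Fix an irreducible summand $R\subseteq P$ of degree $e$.

Let $\mathcal A$ be the symmetric algebra of $\mathbb C^b\oplus P$, truncated above a sufficiently large degree. By (3), $F_i=\lambda_i\circ\exp$ with $\lambda_i\colon\mathcal A\to Q_i$ linear. We may assume $\lambda_i$ surjective. Put $K_{i0}=\ker\lambda_i$, and let $K_{i,j+1}$ be the largest subfunctor of $\mathcal A$ such that $R\cdot K_{i,j+1}\subseteq K_{ij}$. Set
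$$M_{ij}=\mathcal A/K_{ij},\qquad F_{ij}=\exp\bmod K_{ij}\colon\ Y\to M_{ij}.$$
Then $M_{i0}=Q_i$, and $M_{ij}=0$ for large $j$. Each $\rho\in R(W)$ maps $M_{i,j+1}$ to $M_{ij}$ by multiplication. Differentiation on $Y$ in the direction $\rho$ gives
$$\partial_\rho F_{ij}=\rho\,F_{i,j+1}.\tag{4}$$

**Lemma 3.2.** *If $j\ge1$ and $0\neq x\in M_{ij}(U)$, the map $R(V)\to M_{i,j-1}(U\oplus V)$, $\rho\mapsto\rho x$, is injective for all $V$.*

*Proof.* The map is natural in $V$ and $R$ is irreducible, so it is always injective or always zero. Suppose it is zero. Applying $(\phi,1)\colon U\oplus V\to V$ gives $\rho\cdot\phi x=0$ for all $\phi\colon U\to V$ and all $\rho\in R(V)$. Thus $R$ kills the nonzero subfunctor generated by $x$. This contradicts the maximality of $K_{ij}$. ∎

Put $M_i=\bigoplus_jM_{ij}$, and let $Z\subseteq\prod_i\mathbb P(M_i)$ be the closure of the image of
$$Y\times\mathbb A^1\to\prod_i\mathbb P(M_i),\qquad(y,z)\mapsto\Big(\Big[\sum_jz^jF_{ij}(y)\Big]\Big)_i.$$
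Since $Y\to X$ is an embedding, (4) shows that some $F_{i1}$ is nonzero. So $(y,z)$ can generically be recovered from its image, and $\dim Z=D+1$.

The variety $Z$ has two kinds of symmetry. It is stable under $T=\mathbb C^*$, acting with weight $j$ on $M_{ij}$. Moreover, multiplication by $\rho$, extended by zero on $M_{i0}$, defines a vector field $\vartheta_\rho$ on $\prod\mathbb P(M_i)$. By (4) it corresponds to $z\partial_\rho$, so it is tangent to $Z$.

### 3.2. Contributions of the fixed loci

We use $T$-equivariant Chow groups with rational coefficients [EG98], and write $w$ for the equivariant parameter. Let $\mathcal E$ be a vector bundle with nonzero $T$-weights, on a base with trivial action. For an invariant cycle $C$ in $\mathcal E$, put
$$\sigma(C)=c_{\rm top}^T(\mathcal E)^{-1}\,0^*[C].$$
Once $w$ is inverted, $\sigma$ is the inverse of pushforward by the zero section. It therefore commutes with proper equivariant maps between such bundles.

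The fixed components of $\prod\mathbb P(M_i)$ are the spaces $\mathbb P_{\mathbf k}=\prod_i\mathbb P(M_{ik_i})$. The open set where all $M_{ik_i}$-components are nonzero is the vector bundle
$$\mathcal E^{\mathbf k}=\bigoplus_{q\ne0}\mathcal E_q,\qquad\mathcal E_q=\bigoplus_iM_{i,k_i+q}\otimes\mathcal O(L_i)$$
over $\mathbb P_{\mathbf k}$, and $\mathcal E_q$ has weight $q$. Let $g$ be homogeneous of degree $D$. Its equivariant integral over $Z$ vanishes for degree reasons. Localization in the smooth ambient space gives
$$\sum_{\mathbf k}\int_{\mathbb P_{\mathbf k}}g(L-\mathbf kw)\,\sigma(Z\cap\mathcal E^{\mathbf k})=0.\tag{5}$$

**Lemma 3.3.** *The term $\mathbf k=0$ of (5) is $w^{-1}\int_Xg(L)$.*

*Proof.* The variety $Z\cap\mathcal E^0$ lies over $X$. So $\sigma(Z\cap\mathcal E^0)$ is $c\,w^{-1}[X]$ plus terms of lower dimension, and $g(L)$ kills those terms. Over the open subset of $Y$ where some $F_{i1}$ is nonzero, $Z\cap\mathcal E^0$ is an embedded copy of the trivial line bundle of weight one. Hence $c=1$. ∎

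The other terms come from smaller varieties.

**Proposition 3.4.** *For $\mathbf k\ne0$, the class $\sigma(Z\cap\mathcal E^{\mathbf k})$ is a fixed finite integer combination of pushforwards of classes*
$$\gamma\prod_j(\zeta_j+q_jw)^{p_j(m)}\cap[X'].\tag{6}$$
*Here $X'$ is an irreducible projective tensor variety over $\mathbb P_{\mathbf k}$, whose dimension has smaller growth than $D$. The $\zeta_j$ are standard classes, $\gamma$ is a fixed product of standard classes, the $q_j$ are nonzero integers, and the $p_j$ are integer-valued of degree at most $e$. Each class (6) is homogeneous of dimension $D+1$.*

*Proof.* We proceed in three steps.

*Degeneration.* Scale the fibres of $\mathcal E^{\mathbf k}$ by $t^{-1}$ and let $t\to0$. This degenerates $Z\cap\mathcal E^{\mathbf k}$ to its normal cone along the zero section.

In local base and fibre coordinates, write $\vartheta_\rho=a(x,v)\partial_x+b(x,v)\partial_v$. The field
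$$t\,a(x,tv)\partial_x+b(x,tv)\partial_v$$
is regular on $\mathbb A^1\times\mathcal E^{\mathbf k}$ and preserves the ideal of the degenerating family. At $t=0$ it generates translation by
$$\alpha_x(\rho)=b(x,0)=(\rho x_i)_i\in\mathcal E_{-1}.$$
So each component of the limit is stable under all these translations.

Next take limits under scaling each summand $\mathcal E_q$ in turn. These scalings commute with one another and with $T$, and they normalize the translations. So each limit gains one invariance and keeps the earlier ones. By Lemma 2.2, $[Z\cap\mathcal E^{\mathbf k}]$ is equivariantly rationally equivalent to a fixed integer combination of irreducible tensor varieties $C$. Each $C$ has dimension $D+1$ and is stable under all the scalings and translations.

*Quotient.* Fix one such $C$. Its image $S\subseteq\mathbb P_{\mathbf k}$ is closed, because $C$ is a cone. By Proposition 2.4 we may modify $S$, and replace $C$ by its strict transform, so that the generic image of $\alpha\colon R\to\mathcal E_{-1}$ is a tensor subbundle $G$. Some $k_i$ is positive, so Lemma 3.2 gives
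$$\operatorname{rk}G\ge\dim R(\mathbb C^{m-u})\tag{7}$$
for a constant $u$.

The variety $C$ is stable under translation by $G$ over a dense open subset of $S$. Since $C\times_SG$ is irreducible, this holds everywhere. So $C$ is the preimage of a tensor subvariety $\overline C$ of the quotient $\mathcal E^{\mathbf k}/G=\bigoplus\overline{\mathcal E}_q$, whose summands are tensor bundles by Lemma 2.5. It follows that
$$\sigma(C)=c^T_{\rm top}(G)^{-1}\sigma(\overline C).$$

Let $J$ be the set of $q$ for which the $\overline{\mathcal E}_q$-component is not identically zero on $\overline C$. Projectivizing these components separately gives an irreducible projective tensor variety $X_1$ over $S$. If $J$ is empty, then $X_1=S$. The bundle $\bigoplus_{q\in J}\mathcal O_q(-1)$ on $X_1$ maps properly and birationally onto $\overline C$. Hence $\sigma(C)$ is the pushforward of
$$c_{\rm top}^T(G)^{-1}\prod_{q\in J}\big(qw-c_1(\mathcal O_q(1))\big)^{-1}\cap[X_1].$$

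*Splitting.* We have $\dim X_1=D+1-\operatorname{rk}G-|J|$. By (7), and since $R$ has degree $e\ge1$, this has smaller growth than $D$, even after adding a constant. Apply Proposition 2.6 to $G$ on $X_1$. A split class $\sum p_j(m)[\mathcal O(b_j)]$ replaces $c^T_{\rm top}(G)^{-1}$ by
$$\prod_j\big(c_1(\mathcal O(b_j))-w\big)^{-p_j(m)}.$$
Since $\operatorname{rk}G\le D+1$, the $p_j$ have degree at most $e$. This gives (6). ∎

### 3.3. End of the induction

*Proof of Theorem 3.1.* Combine (5), Lemma 3.3 and Proposition 3.4. For $g$ homogeneous of degree $D$, they express $\int_Xg(L)$ as a fixed finite combination of terms
$$\int_{X'}\operatorname{CT}_w\Big[g(L-\mathbf kw)\;w\,\gamma\prod_j(\zeta_j+q_jw)^{p_j(m)}\Big],$$
where the bracket is expanded in powers of $1/w$. For homogeneous $g$ of any other degree, both sides vanish. So the identity holds for all $g$.

For each $m$, the integrand is a polynomial in the hyperplane classes of $X'$. By induction the theorem holds for $X'$, with a bound on $m$ that does not depend on this polynomial. Write that formula in variables $w_2,w_3,\dots$, and put $w_1=w$.

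Every standard class now becomes a linear form in $w_2,w_3,\dots$. The forms obtained from $\zeta_j+q_jw$ are nonzero because $q_j\ne0$. We discard the terms in which a factor of $\gamma$ becomes zero. What remains has the required shape, and homogeneity gives $\sum_jp_{\tau j}=-D$. ∎

**Corollary 3.5.** *For any projective tensor variety $X\subseteq\mathbb P(Q)$, the degree of $X(\mathbb C^m)$ is, for large $m$, a fixed finite sum $\sum_\tau c_\tau\operatorname{CT}\big[\prod_j\ell_{\tau j}^{\,p_{\tau j}(m)}\big]$.*

*Proof.* Take $g=L^{D(m)}$ on each component whose dimension polynomial $D$ is eventually the largest. ∎

## 4. Characteristic numbers in every dimension, and their size

### 4.0. The formula

**Theorem 4.1.** *Fix $d\ge2$ and $s\ge1$. There are finitely many rational numbers $c_\tau$, rational linear forms $\lambda_{\tau j},\ell_{\tau j}$, and integer-valued polynomials $p_{\tau j}$ of degree at most $d$, with the following property.*

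*Let $n>s$ and $a_0+\dots+a_s=\binom{n+d}{d}-1$. Then the number of smooth degree $d$ hypersurfaces in $\mathbb P^n$ tangent to $a_j$ general $j$-planes, for $0\le j\le s$, is given by (2). In particular, for fixed $d$ and $s$, it can be computed in time polynomial in $n$.*

*Proof.* The $Q_j$ of Section 1 are polynomial functors, and the maps $h_j$ are natural. So $X_{d,s}$ is an irreducible projective tensor variety of dimension $N$. Lemma 1.2 and Theorem 3.1 give (2) for large $n$.

Each of the finitely many remaining values $n_1$ can be corrected by adding rational multiples of terms
$$\operatorname{CT}\big[g(aw_1)\,w_1^{-N}(w_2/w_3)^{n-n_1}\big],\qquad a\in\mathbb Q^{s+1}.$$
These vanish unless $n=n_1$. For $n=n_1$ they span all linear functionals on forms $g$ of degree $N$.

To evaluate (2), substitute $w_i=y_1\cdots y_i$. Each nonzero linear form becomes a monomial times a polynomial with nonzero constant term. Each term of (2) is then one coefficient, of degree $O(n^d)$, in a product of powers of fixed polynomials. The exponents are $O(n^d)$ and the number of variables is fixed. Truncated power series arithmetic finds this coefficient with polynomially many operations on rational numbers of polynomial size. ∎

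### 4.1. Discriminants along a degeneration

To estimate the numbers, we compare conditions of different dimensions. The next result is an analogue, for degenerating families, of Teissier's results on general linear sections of a singularity [Tei73]. A related formula for the multiplicity of the resultant appears in [DTZ26].

**Proposition 4.2.** *Let $f_t$ be a family of forms of degree $d$ over a smooth pointed curve $(\Gamma,0)$, with $f_0\ne0$ and $f_t$ smooth for $t\neq0$. There are rational numbers $0=\mu_0\le\mu_1\le\dots\le\mu_{n-1}$ such that, for every $s<n$ and a general $s$-plane $\Lambda$,*
$$\frac{\operatorname{ord}_0\Delta_s(f_t|_\Lambda)}{\delta_s}=\frac{\mu_0+\dots+\mu_s}{s+1}.$$

*Proof.* Let $\mathcal Y$ be a resolution of the closure of the graph of $(t,x)\mapsto[\nabla f_t(x)]$ in $\Gamma\times\mathbb P^n\times\check{\mathbb P}^n$. Let $A$ and $B$ be the two hyperplane classes. The partial derivatives generate the ideal of a divisor $E$, supported over $0$, and $(d-1)A=B+E$. Put
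$$\mu_j=(d-1)^{-j}\,E\cdot A^{n-j}B^j.$$
Since $f_0\neq0$, the divisor $E$ does not dominate $\mathbb P^n$, so $\mu_0=0$. Moreover,
$$\mu_{j+1}-\mu_j=-(d-1)^{-j-1}E^2\cdot A^{n-j-1}B^j\ge0.$$
Indeed, general members of the base point free systems $|A|$ and $|B|$ cut out a smooth surface fibred over $\Gamma$. On it, a divisor supported in a fibre has nonpositive square.

Let $\Phi=\{(x,\xi):\langle\xi,x\rangle=0\}$ be the incidence variety, a contact manifold of dimension $2n-1$. We claim that the image of the special fibre of $\mathcal Y$ meets $\Phi$ in dimension at most $n-1$.

Only components mapping into $\Phi$ need attention. At a general point of such a component, choose analytic coordinates $(\tau,y_1,\dots,y_n)$ with $t=\tau^k$. Choose nonvanishing lifts $x,\xi$ with $\nabla f_t(x)=\tau^l\xi$. Euler's formula reads $d\cdot f_t(x)=\tau^l\langle\xi,x\rangle$. Differentiating gives
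$$d\cdot\langle\xi,\partial_{y_i}x\rangle=\partial_{y_i}\langle\xi,x\rangle.$$
The right side vanishes on the component. So its image is isotropic for the contact form, and has dimension at most $n-1$. This proves the claim.

The pairs with $x\in\Lambda\subseteq\xi$ also form a subvariety of $\Phi$ of dimension $n-1$. By Kleiman transversality, for general $\Lambda$ they miss the image of the special fibre. Choose coordinates with $\Lambda=\{x_{s+1}=\dots=x_n=0\}$, and write $\operatorname{div}(\partial_if)=E+B_i$ on $\mathcal Y$. Then $B_0,\dots,B_s$ and the divisors of $x_{s+1},\dots,x_n$ have no common point over $0$.

Up to a constant, $\Delta_s(f_t|_\Lambda)$ is the resultant of $\partial_0f,\dots,\partial_sf,x_{s+1},\dots,x_n$. The resultant hypersurface is the birational image of the universal common zero locus. So the order of vanishing at $0$ is the degree of the part over $0$ of the intersection product of these $n+1$ divisors. On $\mathcal Y$ we compute it from
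$$\prod_{i=0}^s(E+B_i)=\prod_{i=0}^sB_i+\sum_{j=0}^sB_0\cdots B_{j-1}\,E\prod_{i>j}(E+B_i).$$
The first product contributes nothing. The sum contributes
$$\sum_{j=0}^s(d-1)^{s-j}E\cdot A^{n-j}B^j=(d-1)^s(\mu_0+\dots+\mu_s).\qquad∎$$

### 4.2. Comparison with the Bézout number

For $0\le s_i<n$, put $\mathcal B=\prod_i\delta_{s_i}$ and $\varrho(s_1,\dots,s_N)=\mathcal N/\mathcal B$.

**Proposition 4.3.** *Let $K_1,\dots,K_N$ be independent random variables with values in $\{0,\dots,n-1\}$, such that $\mathbb E\frac1{K_i+1}\le\frac1{s_i+1}$. Then*
$$\mathbb E\,\varrho(K_1,\dots,K_N)\ \le\ \varrho(s_1,\dots,s_N)\ \le\ 1-\prod_i\frac{s_i}{s_i+1}.$$

*Proof.* Work on a smooth projective model dominating both $X_{d,n-1}(W)$ and the blow-up of $\mathbb P^N$ at $[x_0^d]$. Write the nef class $L_k/\delta_k$ as $L_0-E_k$, where $\delta_kE_k$ is the fixed divisor of the conditions of dimension $k$.

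Fix a prime divisor, and apply Proposition 4.2 to a general curve crossing it transversally. The coefficient of this divisor in $E_k$ is $e_k=(\mu_0+\dots+\mu_k)/(k+1)$. Since the $\mu_j$ are nondecreasing, for all $k$ and $s$ we have
$$\mu_s\ge e_s\qquad\text{and}\qquad e_k\ge\mu_s-\frac{s+1}{k+1}(\mu_s-e_s).$$
Taking expectations gives $\mathbb E\,e_{K_i}\ge e_{s_i}$. So $L_{s_i}/\delta_{s_i}$ exceeds the nef class $\mathbb E[L_{K_i}/\delta_{K_i}]$ by an effective divisor. Replacing the factors one at a time gives the first inequality.

Every monomial of $\Delta_s$ has weight $d(d-1)^s$ in each variable. So the coefficient of $x_0^d$ occurs in it with exponent at most $(d-1)^s$. Hence a condition of dimension $s$ has multiplicity at least $s(d-1)^s$ at $[x_0^d]$. If $F$ is the exceptional divisor over this point, the nef class $L_0-\frac s{s+1}F$ exceeds $L_s/\delta_s$ by an effective divisor. Multiplying these classes gives the second inequality. ∎

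**Lemma 4.4.** *Put $N'=\binom{n+d-1}{d-1}$. Suppose that for each $j$ with $1\le j\le\max_ik_i$, at least $jN'$ of the numbers $k_i$ are less than $j$. Then $\varrho(k_1,\dots,k_N)=1$.*

*Proof.* Let $\Sigma_j\subseteq\mathbb P^N$ be the base locus of the conditions of dimension $j$. By Bertini's theorem, it consists of the hypersurfaces whose singular locus has dimension at least $n-j$. Thus $\emptyset=\Sigma_0\subseteq\Sigma_1\subseteq\cdots$.

Let $f$ be a general point of a component of $\Sigma_j$, and let $p$ be a general point of a component of $\operatorname{Sing}f$ of dimension at least $n-j$. By generic smoothness, every tangent vector $\dot f$ to $\Sigma_j$ lifts to a deformation of the singular pair $(f,p)$. Differentiating $f(p)=0$ gives $\dot f(p)=0$.

A variety of dimension at least $n-j$ projects dominantly to $\mathbb P^{n-j}$. So it imposes at least $\binom{n-j+d}{d}\ge N+1-jN'$ conditions on forms of degree $d$. Therefore $\dim\Sigma_j<jN'$.

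Conditions of dimension less than $j$ have no base points on $\Sigma_j\setminus\Sigma_{j-1}$, and there are at least $jN'$ of them. So general conditions have no common point in any of their base loci, and Bézout's theorem applies. ∎

**Theorem 4.5.**

1. *Let $k=\lfloor(n+d)/(2d)\rfloor\ge1$, and suppose that $(s_i+1)(1+\frac12+\dots+\frac1k)\le k$ for all $i$. Then*
$$1-3e^{-N'/4}\le\mathcal N/\mathcal B\le1.$$
2. *Fix $d$ and $s$. As $n\to\infty$, uniformly for $1\le s_i\le s$,*
$$1-\mathcal N/\mathcal B=e^{o(N)}\prod_i\frac{s_i}{s_i+1}.$$

*Proof.* For part 1, take the $K_i$ uniform on $\{0,\dots,k-1\}$. The assumption is exactly the one in Proposition 4.3. For $1\le j<k$, let $Y_j$ be the number of $i$ with $K_i<j$. Since $N+1=N'(n+d)/d\ge2kN'$, we have $\mathbb EY_j=Nj/k\ge2jN'-1$. Chernoff's bound gives
$$\Pr[Y_j<jN']\le\Pr[Y_j\le\tfrac12\mathbb EY_j]\le e^{-\mathbb EY_j/8}\le e^{1/8}e^{-jN'/4}.$$
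As $N'\ge3$, the sum over $j$ is at most $3e^{-N'/4}$. Now apply Lemma 4.4 and Proposition 4.3.

For part 2, put $k=\lfloor\sqrt n\rfloor>s$. Let $K_i=k$ with probability
$$\theta_i=\frac{s_i}{s_i+1}\Big(1+\frac1k\Big)\in[\tfrac12,1],$$
and let $K_i=0$ otherwise. Then $\mathbb E\frac1{K_i+1}=\frac1{s_i+1}$. Lemma 4.4 applies unless fewer than $kN'$ of the $K_i$ vanish. This event has probability at most
$$\sum_{|I|<kN'}\ \prod_{i\notin I}\theta_i\ \le\ (2N+1)^{kN'}\Big(1+\frac1k\Big)^N\prod_i\frac{s_i}{s_i+1}.$$
Since $N'=O(N/n)$, the first two factors are $e^{o(N)}$. The two inequalities of Proposition 4.3 finish the proof. ∎

For points and lines, part 1 applies once $k\ge5$, that is, for $n\ge9d$. For example, the number of smooth cubics in $\mathbb P^{27}$ tangent to $4059$ general lines is $4^{4059}$ up to a relative error below $10^{-43}$.

### 4.3. Hyperplane conditions

Hyperplanes in growing dimension lie outside Theorems 4.1 and 4.5. For them the Bézout number can be far too large.

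**Proposition 4.6.** *For cubics tangent to $N$ general hyperplanes, $\mathcal N/\mathcal B\to0$ as $n\to\infty$.*

*Proof.* Write $f=\sum f_\alpha x^\alpha$ and $\delta=\delta_{n-1}$. As a function of $\pi$, the discriminant $\Delta_{n-1}(\pi f)$ is a form of degree $3\delta/n$ in the maximal minors. So its degree in each column of $\pi$ is at most $3\delta/n$. Each of its monomials $\prod f_\alpha^{\nu_\alpha}$ therefore satisfies
$$\sum_\alpha(\alpha_i-3/n)\,\nu_\alpha\le0\qquad(0\le i\le n).$$

By Lemma 1.2 the solutions have all $f_\alpha\ne0$. Bernstein's theorem [Ber75] bounds their number by the normalized volume of a polytope containing these exponents. Hence $\mathcal N/\mathcal B$ is at most the proportion of the simplex on which the inequalities hold. This is the probability that
$$Y_i=\sum_\alpha(\alpha_i-3/n)\,\xi_\alpha\le0\quad\text{for all }i,$$
where the $\xi_\alpha$ are independent exponential variables of mean $1$.

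Counting monomials gives
$$\mathbb EY_i=-n/2+O(1),\qquad\operatorname{Var}Y_i=n^2/2+O(n),\qquad\operatorname{Cov}(Y_i,Y_j)=O(n)\quad(i\ne j).$$
The coefficients are bounded, so the central limit theorem applies. For fixed $k$, the variables $Y_1/n,\dots,Y_k/n$ converge to independent Gaussians of mean $-1/2$ and variance $1/2$. Thus $\limsup\mathcal N/\mathcal B\le p^k$ for a constant $p<1$. Let $k\to\infty$. ∎
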